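\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\DD}{\Delta\Delta}
\newcommand{\Null}{\mathcal N}
\newcommand{\K}{\mathrm{Knots}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\Zrat}{Z^{\mathfrak{rat}}}

\begin{document}
\title{Doubled-delta invariants, the null-move and knot concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the finite-type theories of knots based on the doubled-delta move and on the null-move, in all degrees and with arbitrary coefficients.

First, we show that the two theories have the same invariants. A doubled-delta invariant of degree $n$ extends to a null-move invariant of degree $4n$ of knots in homology spheres, and the factor $4$ is optimal.

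Our main result determines the concordance invariants in these theories. For every $n$, a knot is algebraically slice if and only if it is concordant to a knot which is doubled-delta $n$-equivalent to a ribbon knot. Hence every concordance invariant of finite type factors through Levine's algebraic concordance group. This applies to any concordance invariant computable from finitely many terms of the loop expansion of the Kontsevich integral. The concordance in this statement cannot be omitted: there is an invariant of degree two which vanishes on ribbon knots, but not on all algebraically slice knots.
\end{abstract}

\maketitle

\section{Introduction}

Vassiliev invariants see very little of knot concordance. Ng \cite{ng} proved that, for every $n$, a knot with trivial Arf invariant shares its invariants of degree at most $n$ with a ribbon knot. The Arf invariant is therefore the only concordance invariant of finite type.

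The picture changes when the crossing change is replaced by the doubled-delta move. This move generates $S$-equivalence \cite{ns}, so the class of a knot in Levine's algebraic concordance group \cite{levine} already has degree zero. Conant, Mostovoy and Stanford \cite{cms} set up the resulting theory and studied the Vassiliev invariants of doubled-delta degree zero and one. They also observed that each term of the rational lift $\Zrat$ of the Kontsevich integral is of finite type. They left the higher degrees open, and they raised the question of concordance information for some related groups of knots.

A neighbouring theory is based on the null-move of Garoufalidis and Rozansky \cite{gr}, which is allowed to change the ambient homology sphere. Over $\Q$ this theory is well understood. For trivial Alexander polynomial its universal invariant is $\Zrat$ \cite{gr,gk}, and the general case has been treated by Moussard \cite{moussard} and by Audoux and Moussard \cite{am}. Every doubled-delta move is a null-move, and the problem of comparing the two filtrations appears in \cite[Chapter 2]{ohtsuki}.

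\medskip

This paper has two parts. In the first we show that the two theories have the same invariants.

\begin{thm}\label{thm:compare}
Every $\DD_n$-invariant, with values in any abelian group, extends to an $\Null_{4n}$-invariant of knots in homology spheres. Consequently,
$$\F^{\Null}_{4n+1}\cap\Z[\K]\subset \F^{\DD}_{n+1}\subset\F^{\Null}_{n+1}.$$
For $n\geq1$, the degree $4n$ cannot be replaced by $4n-3$.
\end{thm}

Thus a universal invariant for the null-move is also universal for the doubled-delta move, up to this change of degree. The second statement below answers Problem~1 of \cite{cms}.

\begin{cor}\label{cor:universal}
\begin{enumerate}
\item On knots with trivial Alexander polynomial, every rational $\DD_n$-invariant is a linear function of the terms of $\Zrat$ with at most $4n$ trivalent vertices.
\item The monoid $G^{\Null}_n$ of pairs $(M,K)$ that are $\Null_0$-equivalent to the unknot in $S^3$, taken modulo $\Null_n$-equivalence, is a group.
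\end{enumerate}
\end{cor}

The second part contains our main result.

\begin{thm}\label{thm:main}
Let $n\geq0$. For a knot $K$ in $S^3$ the following are equivalent:
\begin{enumerate}
\item $K$ is algebraically slice;
\item $K$ is concordant to $A\#{-B}$ for some $\DD_n$-equivalent knots $A$ and $B$;
\item there is a ribbon knot $R$ such that $K\#R$ is $\DD_n$-equivalent to a ribbon knot.
\end{enumerate}
In (2) one may take $A$ and $B$ to bound Seifert surfaces that differ by $C_{2n+2}$-moves on their bands.
\end{thm}

\begin{cor}\label{cor:main}
Let $f$ be a concordance invariant, with values in any set, which is constant on $\DD_n$-equivalence classes for some $n$. Then $f$ depends only on the algebraic concordance class. This applies to concordance invariants of finite type for either move, and to those determined by the $S$-equivalence class together with finitely many terms of $\Zrat$.
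\end{cor}

So Levine's homomorphism plays the role here that the Arf invariant plays for Vassiliev invariants. In one respect the analogy with Ng's theorem fails: the knot $R$ in Theorem~\ref{thm:main} is needed.

\begin{thm}\label{thm:ribbon}
There is a $\C$-valued $\DD_2$-invariant which vanishes on all ribbon knots, but not on all algebraically slice knots.
\end{thm}

By an observation of Casson (see \cite{livingston}), a knot is slice exactly when its sum with some ribbon knot is ribbon. The slice-ribbon conjecture says that this summand can be dropped. Theorems~\ref{thm:main} and~\ref{thm:ribbon} show that the corresponding statement modulo $\DD_n$-equivalence is false for every $n\geq2$. They do not decide the conjecture itself.

\medskip

To prove Theorem~\ref{thm:main} we simplify, one degree at a time, the link formed by a metabolizer on a Seifert surface. The geometric step is to push a clasper through the surface. This device is due to Cochran and Davis \cite{cd}, and related arguments in low degree appear in \cite{dmop,pp}. On a fixed surface it removes only those obstructions which are divisible by a certain polynomial in the Seifert operator. The new point is that, after a ribbon concordance, \emph{every} obstruction becomes divisible (Lemma~\ref{lem:divide}). The first part of the paper keeps the construction inside $S^3$. The invariant of Theorem~\ref{thm:ribbon} is a numerical form of the ribbon obstruction of Park and Powell \cite{pp}.

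\subsection*{Some notation}
Everything is smooth and oriented, homology spheres are integral, and $-K$ is the reversed mirror image of $K$. For disjoint claspers $G_1,\dots,G_n$ put
$$[K;G_1,\dots,G_n]=\sum_{S\subset[n]}(-1)^{|S|}K_S,$$
where $K_S$ is the result of surgery on the $G_i$ with $i\in S$.

As in \cite{cms}, the subgroup $\F^{\DD}_n\subset\Z[\K]$ is spanned by such sums in which $K\subset S^3$ and the $G_i$ are $Y$-claspers with disjoint caps, each cap meeting $K$ algebraically zero times. A clasper is \emph{null} if its leaves have linking number zero with $K$. Using knots in homology spheres and arbitrary null $Y$-claspers gives $\F^{\Null}_n$. For $\mu=\DD$ or $\Null$, a \emph{$\mu_n$-invariant} is one that vanishes on $\F^\mu_{n+1}$, and two knots are \emph{$\mu_n$-equivalent} if their difference lies in $\F^\mu_{n+1}$. These relations are compatible with connected sum. The trivial string link is written $\one$.

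\section{Claspers and Seifert surfaces}

\subsection{Claspers.}
Our references are \cite{habiro,ggp,ct}. A \emph{string link} will be a framed string link in a homology ball whose boundary is identified with that of $D^2\times I$. It is \emph{classical} if the ball is $D^2\times I$.

A leaf is \emph{simple} if it bounds a disc, compatible with its framing, which misses the rest of the clasper and meets the link once. It is \emph{trivial} if such a disc misses the link. A \emph{$C_k$-tree} is a tree clasper with $k+1$ leaves, all simple. A \emph{$Y_k$-tree} is a tree clasper with $k$ nodes and arbitrary leaves. In both cases $k$ is the \emph{degree}. Surgeries on these trees generate $C_k$- and $Y_k$-equivalence. A tree with a chosen simple leaf is \emph{rooted}.

We use the following standard facts, in which $X$ stands for $C$ or $Y$.

\begin{enumerate}
\item[(a)] An edge can be cut into a Hopf pair of leaves. Surgery on a connected clasper with a trivial leaf does nothing. Surgery on a rooted tree preserves the ambient manifold, and replaces the arc through the root by a standard arc in a neighbourhood of the tree. Such a surgery, with $c$ leaves besides the root, is the same thing as a genus one grope cobordism of class $c$ \cite{ct}.

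\item[(b)] An $X_k$-equivalence can be realized by a single surgery on disjoint $X_k$-trees. Classical string links form a group modulo $C_k$-equivalence. String links, homology spheres, and $Y_1$-trivial homology cylinders over a surface form groups modulo $Y_k$-equivalence. Two string links with the same linking matrix are $Y_1$-equivalent \cite{goussarov,habiro,matveev,mm}.

\item[(c)] Take two trees of degrees $k$ and $l$. Change a crossing between them or, for $X=C$, exchange two of their leaves along a strand. The result of surgery stays the same if we add suitable trees of degree at least $k+l$ in a neighbourhood of the two trees \cite[Section 4]{habiro}, \cite{ggp}.

\item[(d)] $C_k$-equivalence is generated by the trees whose nodes all lie on one path \cite{ct,fy}.
\end{enumerate}

Surgery on a clasper with a node preserves linking numbers and framings. We therefore ignore the framings of the strands when discussing $C_k$-equivalence.

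\subsection{Seifert surfaces and string links.}
Fix a standard genus $g$ surface in $S^3$, made of a disc and $2g$ bands. The cores of the bands give a symplectic basis $d_1,\dots,d_g,e_1,\dots,e_g$. Outside a thin neighbourhood of the disc, the bands form a trivial tangle in a ball. We identify this tangle with $\one$, listing the $d_i$ first, and compatibly with increasing $g$.

Replacing $\one$ by a string link $\sigma$ gives a surface $\Sigma(\sigma)$ in a homology sphere. Its boundary is denoted by $K(\sigma)$. Every Seifert surface, with any geometric symplectic basis, arises in this way.

A clasper disjoint from a Seifert surface is null. Conversely, \emph{disjoint null claspers all miss some Seifert surface}. Indeed, the map from the knot exterior to $S^1$ is null-homotopic on a neighbourhood of the claspers. It can therefore be made constant there, and we take the bounded component of a regular fibre.

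Let $\F^\Delta_n$ be the span of the sums $[\sigma;G_1,\dots,G_n]$, where $\sigma$ is classical and the $G_i$ are $Y$-claspers with disjoint caps. Under stacking, $\F^\Delta_a\F^\Delta_b\subset\F^\Delta_{a+b}$. Each strand of $\sigma$ gives two antiparallel arcs of $K(\sigma)$, so
\begin{equation}\label{eq:double}
K(\F_n^\Delta)\subset\F^{\DD}_n .
\end{equation}

\subsection{Cubes of surgeries.}
The next lemma is a variant of a familiar argument; compare \cite{habiro,massuyeau}. Order the subsets of $[m]$ linearly, so that each set comes before the sets properly containing it.

\begin{lem}\label{lem:cube}
Let $\sigma$ be a string link, classical if $X=C$. Let $G_1,\dots,G_m$ be mutually disjoint families of $X_1$-trees, and let $N\geq1$. There are string links $h_J$ for $J\subset[m]$, with $h_J$ being $X_{|J|}$-trivial when $J\neq\emptyset$, such that for all $S\subset[m]$
$$\sigma_S\ \text{ is $X_N$-equivalent to }\ \prod_{J\subset S}h_J .$$
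\end{lem}

\begin{proof}
Write $\sigma$ as a pure braid, which will be absorbed in $h_\emptyset$, followed by the result of surgery on $X_1$-trees for $\one$. Give these trees the label $\emptyset$. Isotope each $G_i$ off them and off the braid, and give its trees the label $\{i\}$. The system of labelled trees has two properties:
\begin{itemize}
\item a tree with label $J$ has degree at least $\max(1,|J|)$;
\item modulo $X_N$, the string link $\sigma_S$ is given by surgery on the trees whose labels lie in $S$.
\end{itemize}

Pass a tree with label $J$ through a tree with label $J'$. Compensate as in (c), and give the new trees the label $J\cup J'$. Both properties persist: if $S$ does not contain $J\cup J'$, then the new trees and one of the two old trees are absent, and the change is an isotopy. We may also discard trees of degree at least $N$.

Now treat the labels in order, pushing the trees with label $J$ below all trees with later labels. Project to $D^2$. Call a crossing, or a pair of leaves on one strand, \emph{bad} if a tree with label $J$ lies above a later tree there. Removing a bad position that involves a later tree of degree $l$ creates finitely many new ones. These involve later trees of degree greater than $l$. Since degrees are less than $N$, the process stops. In the end each label $J$ occupies its own layer, and this layer is $h_J$.
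\end{proof}

\section{From $Y$-equivalence to delta moves}

A $Y_k$-equivalence between classical string links may pass through nontrivial homology balls. In this section we replace it by moves in the standard ball. For knots, estimates like the following one are due to Conant and Teichner \cite{ct}.

\begin{lem}\label{lem:rooted}
Let $T$ be a rooted tree for a classical string link $\sigma$, with $c\geq2$ leaves besides the root. Put $i=\lfloor c/2\rfloor$. Then $\sigma_T$ is $C_{i+1}$-equivalent to $\sigma$.
\end{lem}

\begin{proof}
Span the $c$ leaves by immersed discs whose only singularities are disjoint clasps. Three kinds of defects prevent the leaves from being trivial:
\begin{itemize}
\item the clasps;
\item the points where $\sigma$ or an edge of $T$ pierces a disc;
\item the full twists by which the framing of a leaf differs from that given by its disc.
\end{itemize}
Each defect involves at most two leaves. The defects can be removed by crossing changes and twists in disjoint balls. For a set $S$ of defects, let $T_S$ be the tree in which all defects outside $S$ have been removed. By (a), the string links $\sigma_{T_S}$ are obtained from $\sigma_{T_\emptyset}=\sigma$ by disjoint families of crossing changes, one family for each element of $S$.

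We claim that $\sigma_{T_S}$ is $C_{i+1}$-equivalent to $\sigma$ whenever $|S|\leq i$. If some leaf is not involved in $S$, then it is trivial and $\sigma_{T_S}=\sigma$.

Otherwise $c=2i$, and $S$ consists of $i$ clasps which join the leaves in Hopf pairs. Then $T_S$ is a connected graph clasper of Vassiliev degree $i$ with a single leaf, which is simple. Modulo $C_{i+1}$ its edges can be pulled across $\sigma$, so we may assume that it ties a local knot. This knot agrees with the unknot on Vassiliev invariants of degree less than $i$. In degree $i$ the difference is given by a diagram with one leg on the circle \cite{habiro,ct2}. The STU relation writes this diagram as the difference of two equal diagrams, so it is zero. By the Goussarov--Habiro theorem the local knot is $C_{i+1}$-trivial. This proves the claim.

Apply Lemma~\ref{lem:cube} with $N=i+1$. The claim and induction on $|J|$ show that $h_J$ is $C_{i+1}$-trivial for $0<|J|\leq i$. The same holds for $|J|>i$ by that lemma. Hence all the $\sigma_{T_S}$, including $\sigma_T$, are $C_{i+1}$-equivalent to $\sigma$.
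\end{proof}

\begin{lem}\label{lem:YC}
If two classical string links are $Y_k$-equivalent, then they are $C_{\lceil k/2\rceil+1}$-equivalent.
\end{lem}

\begin{proof}
Let the string links be $\sigma$ and $\sigma_G$, where $G$ is a union of $Y_k$-trees in the ball $B$ and $B_G\cong B$. Forget $\sigma$, and isotope $G$ into a small ball that misses $\sigma$. We can first shrink the edges and nodes of each tree to a small neighbourhood of a point. Then $G$ crosses $\sigma$ finitely many times, and always with a leaf. Throughout the isotopy the surgered manifold is the standard ball. At the end the surgered small ball is again a ball, by Alexander's theorem, so the surgered string link is $\sigma$.

Consider one crossing, with a leaf $\ell$ of a tree $T$. In $B_G$ it changes the string link by a band sum with a meridian of $\ell$. This meridian bounds an embedded genus one grope of class $k+1$ in the surgered neighbourhood of $T$, with tips parallel to the other leaves. For $k=1$ the grope is the punctured torus which one Borromean ring bounds in the complement of the other two. In general, cut $T$ into $Y$-claspers. Each leaf of a Hopf pair is a meridian of its partner, so these tori attach to one another.

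By (a), the crossing is thus a surgery on a rooted tree with $k+1$ leaves besides the root, in the standard ball $B_G$. Now apply Lemma~\ref{lem:rooted}.
\end{proof}

The next lemma is close to results of Stanford \cite{stanford} and of Taniyama and Yasuhara \cite{ty}.

\begin{lem}\label{lem:CDelta}
If $\sigma$ and $\sigma'$ are $C_j$-equivalent and $j\geq2$, then $\sigma-\sigma'\in\F^\Delta_{\lfloor j/2\rfloor}$.
\end{lem}

\begin{proof}
By (d) we may assume that $\sigma'=\sigma_T$, where the $j-1$ nodes of $T$ lie on a path. Cut the edges between the nodes. This gives a chain of $Y$-claspers $G_1,\dots,G_{j-1}$, each with a simple leaf.

Perform surgery on the even-numbered claspers, using their simple leaves as roots, and call the result $\sigma_0$. The $\lfloor j/2\rfloor$ odd-numbered claspers have disjoint caps, which now meet only $\sigma_0$. If any one of them is omitted, its neighbours acquire trivial leaves, and the whole chain can be deleted step by step. Hence $[\sigma_0;G_1,G_3,\dots]=\pm(\sigma_T-\sigma)$.
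\end{proof}

Together, the last two lemmas give the following.

\begin{prop}\label{prop:YDelta}
If two classical string links are $Y_k$-equivalent, their difference lies in $\F^\Delta_{\lceil k/4\rceil}$.
\end{prop}

\section{Doubled-delta invariants and null invariants}

From now on we fix $n$ and put $N=4n+1$.

\begin{prop}\label{prop:two}
Let $K$ be a knot in a homology sphere $M$. Let $G$ and $G'$ each be a union of disjoint null $Y_N$-trees, with $M_G\cong M_{G'}\cong S^3$. Then the knots $K_G$ and $K_{G'}$ bound Seifert surfaces which differ by $C_{2n+2}$-moves on their bands. In particular, they are $\DD_n$-equivalent.
\end{prop}

\begin{proof}
Make $G$ and $G'$ disjoint by general position, and choose a Seifert surface $\Sigma(\sigma)$ missing both. The string links $\sigma_G$ and $\sigma_{G'}$ are classical, and both are $Y_N$-equivalent to $\sigma$. Apply Lemmas~\ref{lem:YC} and~\ref{lem:CDelta}, and then \eqref{eq:double}.
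\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
For each homology sphere $M$ choose $M'$ so that $M\#M'$ is $Y_N$-equivalent to $S^3$. Take $M'=S^3$ when $M=S^3$. Given a knot $K\subset M$, choose $Y_N$-trees in $M\#M'$ which turn this manifold into $S^3$. They can be isotoped off a Seifert surface of $K$, so they may be taken null. Surgery on them gives a knot in $S^3$. By Proposition~\ref{prop:two}, its class
$$\rho(M,K)\in\Z[\K]/\F^{\DD}_{n+1}$$
does not depend on the trees. Clearly $\rho(S^3,K)=K$. It remains to show that $\rho$ vanishes on $\F^\Null_N$, for then $f\circ\rho$ extends any $\DD_n$-invariant $f$.

For a string link $\tau$, let $M_\tau$ be the homology sphere obtained by capping off its ambient ball. The string link $\tau\#M_\tau'$ is $Y_N$-equivalent to a classical one, $q(\tau)$, and
$$\rho(K(\tau))=K(q(\tau)).$$
Inverses in the group of homology spheres modulo $Y_N$ are unique. So $q$ is well defined and multiplicative modulo $Y_N$-equivalence. If $\tau$ is $Y_k$-trivial with $k\leq N$, then so are $M_\tau$, $M_\tau'$ and $q(\tau)$. By Proposition~\ref{prop:YDelta}, we may regard $q$ as a multiplicative map from $Y_N$-equivalence classes to the ring spanned by classical string links modulo $\F^\Delta_{n+1}$. Moreover,
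\begin{equation}\label{eq:q}
q(\tau)-1\in\F^\Delta_{\lceil k/4\rceil}\quad\text{if $\tau$ is $Y_k$-trivial and $k\leq N$.}
\end{equation}

Take $N$ disjoint null $Y$-claspers, and a Seifert surface $\Sigma(\sigma)$ that misses them. Apply Lemma~\ref{lem:cube} and put $y_J=q(h_J)-1$. Then
$$\sum_{S\subset[N]}(-1)^{|S|}q(\sigma_S)=\sum_{S\subset [N]}(-1)^{|S|}\prod_{J\subset S}(1+y_J)=(-1)^N\sum_E\prod_{J\in E}y_J ,$$
where $E$ runs over the collections of subsets whose union is $[N]$. By \eqref{eq:q}, each product has filtration at least $\sum_{J\in E}\lceil |J|/4\rceil\geq\lceil N/4\rceil=n+1$. So the sum is zero, and \eqref{eq:double} shows that $\rho(\F^\Null_N)=0$.

For the last statement, take the diagram made of $2n$ bubbles in series, with a leg at each end. It has $4n$ nodes and Vassiliev degree $2n+1$, and the $\mathfrak{sl}_2$ weight system does not vanish on it. Let $K$ be obtained from the unknot $U$ by surgery on a graph clasper of this shape with simple leaves. Then $K$ and $U$ are distinguished by a Vassiliev invariant of degree $2n+1$. This is a $\DD_n$-invariant by \cite[Section 5.3]{cms}.

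Now cut the clasper into $4n$ $Y$-claspers, and perform surgery on the two that have a simple leaf. The other $4n-2$ are null, and omitting any of them makes the whole surgery trivial. Hence $K-U\in\F^\Null_{4n-2}$, and no $\Null_{4n-3}$-invariant distinguishes $K$ from $U$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:universal}]
By \cite{gr,gk}, on pairs with trivial Alexander polynomial every rational $\Null_m$-invariant is a linear function of the terms of $\Zrat$ with at most $m$ vertices. With Theorem~\ref{thm:compare} this gives (1).

For (2), cutting a null $Y_N$-tree into $N$ null $Y$-claspers shows that surgery on it is an $\Null_{N-1}$-equivalence. So $(M,K)\#(M',U)$ is $\Null_n$-equivalent to a knot in $S^3$. The class of this knot in $G^\Null_n$ is invertible by \cite[Section 2.3]{cms}. Hence so is the class of $(M,K)$.
\end{proof}

\begin{problem}
Describe the graded quotients $\F^{\DD}_n/\F^{\DD}_{n+1}$ by beaded diagrams. Theorem~\ref{thm:compare} bounds the diagrams that can occur, but does not compute these quotients.
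\end{problem}

\section{Concordance invariants}

\subsection{Derivatives.}
Call $\Sigma=\Sigma(\sigma)$ \emph{metabolic} if its Seifert form vanishes on the span of $d_1,\dots,d_g$. The strands $d_i$ then form a string link $D$ with zero linking matrix, the \emph{derivative} of $\Sigma$. Every algebraically slice knot bounds a metabolic surface \cite{levine}. If $\Sigma\subset S^3$ and $D$ is trivial, then $\partial\Sigma$ is a ribbon knot.

Let $H$ be the first homology of the complement of $D$, with the basis of meridians $x_1,\dots,x_g$. Write $e_j^\pm$ for the two push-offs of $e_j$. With suitable orientations, $[e_j^+]-[e_j^-]=x_j$. We make $H$ a $\Z[s]$-module by setting
\begin{equation}\label{eq:s}
[e_j^+]=s\,x_j,\qquad\text{so that}\qquad[e_j^-]=(s-1)\,x_j .
\end{equation}
An \emph{extension} of $H$ will mean a $\Z[s]$-module $H'\supset H$ such that $H'/H$ is a free abelian group of finite rank.

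\begin{lem}\label{lem:enlarge}
Let $\Sigma\subset S^3$ be metabolic, and let $H'$ be an extension of its module $H$. Then there is a metabolic surface $\Sigma'\subset S^3$ with module $H'$ whose boundary is concordant to $\partial\Sigma$. Its derivative is $D$ with trivial strands added.
\end{lem}

\begin{proof}
Extend the basis of $H$ to a basis $x_1,\dots,x_{g'}$ of $H'$. Add $g'-g$ standard pairs of bands $d_j,e_j$ to $\Sigma$ inside a small ball. Then reroute the new bands $e_j$, clasping them with the bands $d_i$, until \eqref{eq:s} holds for $j>g$. The old curves $e_j$ do not link the new curves $d_i$, so \eqref{eq:s} still holds for $j\leq g$.

Cutting the new bands $e_j$ turns $\partial\Sigma'$ into the split union of $\partial\Sigma$ and a $(g'-g)$-component unlink. This gives a ribbon concordance.
\end{proof}

\subsection{A divisibility lemma.}
Tensor products are taken over $\Z$. Let $s_i$ act on $H^{\otimes m}$ through the $i$th factor, and put
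$$Q=s_1\cdots s_m-(s_1-1)\cdots(s_m-1).$$

\begin{lem}\label{lem:divide}
Let $m\geq2$, and let $H$ be a $\Z[s]$-module which is free of finite rank over $\Z$. Then $H$ has an extension $H'$ with $H^{\otimes m}\subset Q\cdot (H')^{\otimes m}$.
\end{lem}

\begin{proof}
Let $\chi$ be the characteristic polynomial of $s$. We may assume that its degree $d$ is positive. Put $P=\Z[s_1,\dots,s_m]/(Q)$. We shall find a monic polynomial $p$ such that
\begin{equation}\label{eq:p}
p(s_1)\cdots p(s_m)\in\bigl((\chi p)(s_1),\dots,(\chi p)(s_m)\bigr)P .
\end{equation}
This is enough. Adjoin to $H$ generators $y_j$ with the relations $p(s)y_j=x_j$. Since $p$ is monic, the resulting module $H'$ is an extension of $H$, and it is annihilated by $\chi p$. By \eqref{eq:p},
$$x_{j_1}\otimes\dots\otimes x_{j_m}=p(s_1)\cdots p(s_m)\,(y_{j_1}\otimes\dots\otimes y_{j_m})\in Q\cdot(H')^{\otimes m}.$$

Let $\mathfrak b\subset P$ be the ideal generated by the $m-1$ elements $\chi(s_i)-\chi(s_1)^2$, for $2\leq i\leq m$. We claim that $P/\mathfrak b$ is a finitely generated abelian group. Give $s_1$ weight $1$ and the other variables weight $2$. The parts of highest weight of $Q$ and of the generators of $\mathfrak b$ are
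$$s_2s_3\cdots s_m\qquad\text{and}\qquad s_i^d-s_1^{2d}.$$
Modulo these forms $s_1^{2d(m-1)}=0$, so all the variables are nilpotent. Every monomial of large weight is therefore equal in $P/\mathfrak b$ to a combination of monomials of smaller weight. This proves the claim.

It follows that there is a monic polynomial $h$ with $h(s_i)\in\mathfrak b$ for all $i$. We may take $h=\chi p_0$. Let $\mathfrak a$ be the ideal generated by the $\chi(s_i)$, and $\mathfrak c$ the ideal generated by the $h(s_i)$. Then $\mathfrak c\subset\mathfrak b\subset\mathfrak a$, so the natural map of local cohomology modules factors as
$$H^m_{\mathfrak a}(P)\longrightarrow H^m_{\mathfrak b}(P)\longrightarrow H^m_{\mathfrak c}(P).$$
The middle module is zero, because $\mathfrak b$ has $m-1$ generators. In terms of \v Cech complexes (see \cite{bs}), the composite sends the class of $1/\prod_i\chi(s_i)$ to the class of $\prod_i p_0(s_i)/\prod_i h(s_i)$. The vanishing of the latter class means that, for some $r\geq0$,
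$$\prod_i p_0(s_i)h(s_i)^r\in\bigl(h(s_1)^{r+1},\dots,h(s_m)^{r+1}\bigr)P .$$
This is \eqref{eq:p} with $p=p_0h^r$.
\end{proof}

\subsection{Trees on the derivative.}
Let $\mathcal Y_k$ be the abelian group of $Y_k$-trivial string links with $g$ strands, modulo $Y_{k+1}$-equivalence. Let $\mathcal R_k$ be the subgroup generated by
\begin{itemize}
\item connected sums of $\one$ with $Y_k$-trivial homology spheres, and
\item surgeries of $\one$ on connected graph claspers with $k$ nodes which have a loop and a leaf, and whose leaves are all simple.
\end{itemize}

We need the standard description of $\mathcal Y_k/\mathcal R_k$; see \cite[Section 8.5]{habiro}, \cite[Section 4]{ggp} and \cite{levine2}, and \cite{mm} for $k=1$.

\begin{enumerate}
\item[(e)] To each abstract tree $t$ with $k$ oriented nodes and numbered leaves there corresponds a homomorphism $\theta_t\colon H^{\otimes(k+2)}\to\mathcal Y_k/\mathcal R_k$. These homomorphisms are compatible with adding trivial strands, and their images generate $\mathcal Y_k/\mathcal R_k$.

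Suppose that $D$ is $Y_k$-trivial and that $T$ is a tree of type $t$ with zero-framed leaves $\ell_i$. Then surgery on $T$ adds $\pm\theta_t([\ell_1]\otimes\dots\otimes[\ell_{k+2}])$ to the class of $D$. The sign is unchanged by isotopies of $T$, even those that cross $D$. It is reversed by a half twist in an edge.
\end{enumerate}

We recall the reason. Modulo $Y_{k+1}$, surgery does not depend on the position of the edges, and it is additive when a leaf is cut in two. Cutting reduces the leaves to simple leaves, trivial leaves, Hopf pairs and $\pm1$-framed unknots. A Hopf pair produces a loop, and so does reordering two leaves along a strand. A $\pm1$-framed unknot kills the class when $k\geq2$. When $k=1$, the class depends only on the homology classes of the leaves and their framings modulo $2$, and $\mathcal Y_1$ is generated by $C_2$-trees and the Poincar\'e sphere.

\begin{lem}\label{lem:loops}
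Let $D$ be classical and $Y_k$-trivial, with zero class in $\mathcal Y_k/\mathcal R_k$. Then $D\delta$ is $Y_{k+1}$-trivial for some slice, $Y_k$-trivial, classical string link $\delta$.
\end{lem}

\begin{proof}
Surgery on a connected clasper with a loop, at least one leaf and only simple leaves preserves the concordance class \cite[Theorem 5]{ct}; see also \cite{gl}. A half twist changes the sign of such a generator of $\mathcal R_k$. So there is a slice product $\delta$ of such generators for which $D\delta$ is $Y_{k+1}$-equivalent to $\one\#Z$, where $Z$ is a homology sphere. Forgetting the strands shows that $Z$ is $Y_{k+1}$-trivial.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.}
Say that two knots in $S^3$ are \emph{related} if they are joined by a sequence of concordances and of $C_{2n+2}$-moves on the bands of Seifert surfaces. The surface may change from one step to the next. Recall that $N=4n+1$.

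\begin{prop}\label{prop:step}
Let $1\leq k<N$, and let $K\subset S^3$ bound a metabolic surface whose derivative is $Y_k$-trivial. Then $K$ is related to a knot which bounds a metabolic surface whose derivative is $Y_{k+1}$-trivial.
\end{prop}

\begin{proof}
Let $\Sigma$ be the surface and $D$ its derivative, and put $m=k+2$. By (e), the class of $D$ is $\sum_t\theta_t(\tau_t)$ for some $\tau_t\in H^{\otimes m}$. By Lemmas~\ref{lem:divide} and~\ref{lem:enlarge}, we may change $K$ by a concordance, enlarging $H$, so that
$$\tau_t=-Q\,\omega_t\qquad\text{with}\qquad\omega_t\in H^{\otimes m}.$$

Let $\Sigma\times[-1,1]$ be a bicollar of $\Sigma=\Sigma\times0$. Write each $\omega_t$ as a sum of terms $\pm x_{j_1}\otimes\dots\otimes x_{j_m}$. For each term choose a tree of type $t$ in $\Sigma\times(0,1)$, with the sign of that term. Its $i$th leaf should be homotopic to $e_{j_i}$ in the collar and zero-framed in $S^3$. Let $G_+$ be the disjoint union of these trees.

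Surgery on $G_+$ gives a homology cylinder over $\Sigma$. Choose trees $G_-\subset\Sigma\times(-1,0)$ which represent its inverse modulo $Y_N$. We may take $G_-$ to consist of the downward translates of the trees of $G_+$, each with an extra half twist, together with trees of degree greater than $k$.

Let $M$ be the result of surgery on $G_+\cup G_-$. It contains $\Sigma$, with the same Seifert form. By \eqref{eq:s} and (e), the derivative of $\Sigma$ in $M$ has class
$$\sum_t\theta_t\bigl(\tau_t+s_1\cdots s_m\,\omega_t-(s_1-1)\cdots(s_m-1)\,\omega_t\bigr)=\sum_t\theta_t(\tau_t+Q\omega_t)=0 .$$

On the other hand, the surgered bicollar is $Y_N$-trivial. It therefore contains a union $G$ of $Y_N$-trees which turns $(M,K)$ back into the original knot in $S^3$. These trees are null, since the homology of the bicollar is carried by $\Sigma$.

Now forget the knot, and isotope $G$ in $M$ until it misses $\Sigma$. The result $G'$ is null, and $M_{G'}\cong S^3$. In this sphere $\Sigma$ becomes a metabolic surface $\Sigma'$. By Proposition~\ref{prop:two}, the knot $\partial\Sigma'$ is related to $K$. Since $N>k$, the derivative of $\Sigma'$ is $Y_k$-trivial and still has zero class in $\mathcal Y_k/\mathcal R_k$.

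Finally, insert the string link $\delta$ of Lemma~\ref{lem:loops} into the bands $d_i$ of $\Sigma'$. This makes the derivative $Y_{k+1}$-trivial. It changes $\partial\Sigma'$ by a concordance, obtained by doubling a concordance from $\delta$ to $\one$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ be algebraically slice. It bounds a metabolic surface, whose derivative is $Y_1$-trivial by (b). By Proposition~\ref{prop:step}, $K$ is related to a knot with a $Y_N$-trivial derivative. By Lemma~\ref{lem:YC}, this derivative can be made trivial by $C_{2n+2}$-moves. The trees can be chosen to miss the bands $e_j$, so these are moves on the surface. Thus $K$ is related to a ribbon knot.

We therefore have knots $K=B_0,A_1,B_1,\dots,A_r,B_r$ with the following properties. Each $A_i$ is concordant to $B_{i-1}$. The knots $A_i$ and $B_i$ bound surfaces that differ by $C_{2n+2}$-moves on their bands. The last knot $B_r$ is slice. Put
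$$A=A_1\#\cdots\#A_r,\qquad B=B_1\#\cdots\#B_r .$$
Then $A\#{-B}$ is concordant to $B_0\#{-B_r}$, and hence to $K$. The knots $A$ and $B$ bound surfaces that differ by $C_{2n+2}$-moves. They are $\DD_n$-equivalent by Lemma~\ref{lem:CDelta} and \eqref{eq:double}. This proves that (1) implies (2), together with the final assertion.

Assume (2). The knot $K\#{-A}\#B$ is slice, so by Casson's observation there is a ribbon knot $R'$ such that $K\#{-A}\#B\#R'$ is ribbon. This last knot is $\DD_n$-equivalent to $K\#R$, where $R={-A}\#A\#R'$ is ribbon. This gives (3).

Finally, $\DD_n$-equivalent knots are $S$-equivalent, so (3) implies (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $K_1$ and $K_2$ be algebraically concordant. By Theorem~\ref{thm:main}, $K_1$ is concordant to $K_2\#A\#{-B}$, where $A$ and $B$ are $\DD_n$-equivalent. Hence
$$f(K_1)=f(K_2\#A\#{-B})=f(K_2\#B\#{-B})=f(K_2).$$
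Null-move invariants of finite type, and the terms of $\Zrat$, are $\DD$-invariants of finite type \cite[Theorem 4]{cms}. This gives the last statement.
\end{proof}

\subsection{A ribbon obstruction.}
The polynomial $\varphi(t)=t^3-t-1$ is irreducible and has $\varphi(1)=-1$. Its roots satisfy $\alpha_1\alpha_2\alpha_3=1$. The product $\varphi(t)\varphi(t^{-1})$ has six simple roots.

Let $K$ have this product as its Alexander polynomial, and let $M$ be its zero surgery. Write $\C_\alpha$ for the local system on $M$ on which the meridian acts by $\alpha$. The spaces $H^1(M;\C_{\alpha_i})$ and $H^1(M;\C_{1/\alpha_i})$ are one-dimensional. Choose generators $u_i$ and $v_i$, and let $w\in H^1(M;\Z)$ be dual to the meridian. Writing $\langle\cdot\rangle$ for evaluation of a cup product on $[M]$, put
$$I(K)=\frac{\langle u_1u_2u_3\rangle\,\langle v_1v_2v_3\rangle}{\langle u_1v_1w\rangle\,\langle u_2v_2w\rangle\,\langle u_3v_3w\rangle}.$$
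The roots are simple, so the denominator is nonzero by Milnor duality \cite{milnor}. The quotient does not depend on the generators. For knots with any other Alexander polynomial put $I(K)=0$.

\begin{proof}[Proof of Theorem~\ref{thm:ribbon}]
Let $\mathcal A$ be the Alexander module. The classes $u_i$, $v_i$ and $w$ are pulled back from the group $\mathcal A\rtimes\Z$. Surgery on a null $Y$-clasper replaces a genus three handlebody by another one, and the union of the two is the $3$-torus. The surgery preserves $\mathcal A$. It changes the image of $[M]$ in $H_3(\mathcal A\rtimes\Z)$ by the class of this torus.

If $\ell_1,\ell_2,\ell_3\in\mathcal A$ are the classes of the leaves, the two factors in the numerator therefore change by
$$\pm\det\bigl(u_i(\ell_j)\bigr)\qquad\text{and}\qquad\pm\det\bigl(v_i(\ell_j)\bigr).$$
The denominator does not change, because $w$ vanishes on the leaves. For disjoint claspers these changes add. So $I$ is a polynomial of degree at most two in the variables recording which claspers are used, and hence it is a $\DD_2$-invariant.

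Let $K$ be ribbon, with disc exterior $W$. The rational Alexander module of $W$ is the quotient of $\mathcal A\otimes\Q$ by a metabolizer of the Blanchfield form. Its order is thus $\varphi(t)$ or $\varphi(t^{-1})$. It follows that all the $u_i$, or all the $v_i$, extend over $W$. Their product then vanishes on $M=\partial W$, so $I(K)=0$.

Finally, take a ribbon knot with Alexander polynomial $\varphi(t)\varphi(t^{-1})$ \cite{terasaka}. Choose $\ell\in\mathcal A$ which generates $\mathcal A\otimes\Q$. For the leaves $\ell,t\ell,t^2\ell$, both determinants above are nonzero multiples of Vandermonde determinants. Take $r$ null $Y$-claspers with these leaf classes and the same sign. After changing crossings among the claspers and adjusting framings, they have disjoint caps. Surgery on them gives a knot $K_r\subset S^3$ which is $S$-equivalent to a ribbon knot. The function $r\mapsto I(K_r)$ is a polynomial of degree exactly two, so $I(K_r)\neq0$ for large $r$.
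\end{proof}

By Corollary~\ref{cor:main}, the invariant $I$ is not a concordance invariant. Our proof that it vanishes on ribbon knots uses the surjectivity of $\pi_1(M)\to\pi_1(W)$, and so does not apply to a general slice disc.

\begin{problem}
Is there a slice knot with $I\neq0$? Such a knot would not be ribbon.
\end{problem}

\end{document}
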